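\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hth}{\hat\theta}

\title{Harmless Federation:\\ Exactly Stable Model Sharing under Unknown Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding a participant to a federated learning system can hurt the participants already there, which gives them a reason to leave. Donahue and Kleinberg showed that optimal personalization removes this problem in mean estimation and linear regression, provided that errors are averaged over a population whose moments are known. We ask for the same guarantee with no prior and no bound on heterogeneity: a newcomer should never increase any member's expected error, whatever the true distributions are. The grand coalition is then exactly core stable in every instance and under every belief.

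For Gaussian mean estimation, we prove that this requirement costs nothing in worst-case guarantees. Promise a player given fractions of the gains that it would get from given ways of averaging models. If any estimator can keep these promises in the grand coalition, then they can be kept in all coalitions by a method under which newcomers never hurt and a player alone uses local learning. Both statements are equivalent to a Hardy inequality. With $M<D$ players in dimension $D$, the best possible fraction of the gain from omniscient fine-grained federation is exactly $(1-M/D)^2$. The method extends to unknown noise levels and to linear regression.

We then allow arbitrary distributions and any bounded loss with finitely many labels, including classification error. Any $K$ federated learning algorithms can be combined, using $m$ validation samples, into a method under which newcomers never hurt. Its error is within $O(\sqrt{\log(Km)/m})$ of the best algorithm available to the coalition. For squared loss we obtain the optimal rate $O(\log K/m)$.
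\end{abstract}

\section{Introduction}

Consider a group of hospitals that exchange fitted models, and suppose that one more hospital asks to be included. Its patients may resemble theirs or may be very different, and nobody knows which. Each member would like an assurance that admitting the newcomer will not make its own model worse. Federated learning usually cannot give this assurance. Participants can even end up worse off than if they had trained alone \citep{yu}.

\citet{dk1} studied this concern as a \emph{hedonic game} \citep{bj}. Players are partitioned into coalitions, every coalition runs the same federation method, and each player wants to minimize its expected error. A partition is \emph{core stable} if no set of players would all do strictly better by forming their own coalition. It is \emph{strictly core stable} if no set can do so with all members weakly better off and one strictly better off. Their strongest positive result concerns \emph{fine-grained} federation, in which each player takes its own weighted average of the members' models. With optimal weights, every player's error is smallest in the grand coalition $\pi_g$ of all players.

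That result has three restrictions. The weights are computed from the true moments of the population. Errors are averaged over that population, so an atypical player has no protection. Finally, the task must be one whose error has a closed form. Donahue and Kleinberg point out the second restriction, and list the third as a direction for future work. Their method depends on the first two: a fixed nonzero weight on a partner causes unbounded error as the partner's parameter moves away.

The natural remedy is to choose the weights from the data. But each newcomer then adds something to estimate, and an unhelpful newcomer raises the error. This leaves a basic question about voluntary participation. Can a method learn whom to rely on and still guarantee that nobody is ever hurt by another participant? If so, how much accuracy does the guarantee cost?

\paragraph{The present work: Stability without a prior.}
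We call a method \emph{monotone} if enlarging a coalition never increases any member's expected error, for any data distributions. We call it \emph{harmless} if, in addition, a player alone uses ordinary local learning. These are exact finite-sample requirements, and sample sizes are arbitrary throughout.

Our main result, Theorem~\ref{thm:main}, concerns Gaussian mean estimation. We describe a player's goals by a \emph{menu}, which lists ways of averaging other players' models and promises a share of the gain that each would give. The theorem shows that a menu can be delivered by a harmless method if and only if it can be delivered by any estimator at all. It also identifies exactly which menus these are. As consequences:
\begin{itemize}
\item With $M<D$ players in dimension $D$, a closed-form harmless method gives each player a $(1-M/D)^2$ share of the gain of the best fine-grained weights, even when those weights are chosen with knowledge of all true parameters. No estimator guarantees more. The grand coalition is the only core-stable partition (Corollary~\ref{cor:fine}).
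\item In the Bayesian model of Donahue and Kleinberg with Gaussian noise, a harmless method that knows neither population moment recovers a $1-\tilde O(1/D)$ share of their optimal gain in the grand coalition, for any number of players (Corollary~\ref{cor:dk}).
\end{itemize}
The method remains harmless in linear regression with unknown noise levels and different input distributions (Corollary~\ref{cor:reg}).

Our second result, Theorem~\ref{thm:general}, drops all distributional assumptions. It turns any collection of federated learning algorithms, for classification or for any other bounded loss with finitely many labels, into an exactly monotone method. The price is that of ordinary model selection, up to a logarithm.

Both results use one idea. We do not try to compare the errors of two complicated estimators. We first write down a \emph{promised gain} that visibly grows with the coalition, and then build an estimator whose gain equals the promise. In the Gaussian case we do this by solving a Schr\"odinger equation. In the general case we do it by stopping a random walk.

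\subsection{Related works}

\paragraph{Incentives and federated learning:}
\citet{dk2} bound the price of anarchy when each coalition shares a single model. \citet{hasan} studies coalition formation under a budget, \citet{blum} study incentives to collect samples, and \citet{chaudhury} study a core notion for choosing one shared model. Our monotonicity requirement is an analogue, without payments, of the population monotonic allocation schemes of \citet{sprumont}.

\paragraph{Personalization under unknown heterogeneity:}
\citet{grimberg} analyze optimal model averaging, and \citet{chen} and \citet{duan} give rates for personalized and multi-task learning. The closest benchmark to ours is that of \citet{blanchard}, whose data-dependent weights approach an oracle's relative risk as the effective dimension grows. These guarantees hold up to constants or remainder terms, so they do not determine which of two coalitions a player prefers. To our knowledge, no earlier method that adapts to unknown heterogeneity is exactly monotone in the set of participants.

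\paragraph{Shrinkage and aggregation:}
Exact improvement over local learning goes back to \citet{js}. \citet{george} obtained it while shrinking toward many targets, and \citet{lb} proved oracle inequalities for such mixtures. These results compare an estimator with local learning or with one target. They do not compare it with the same estimator on fewer targets. We use the link between risk and elliptic operators due to \citet{brown} and \citet{stein81}, and a change of variables due to \citet{berger}. Hardy inequalities with several poles have been studied in analysis, for example by \citet{bosi}.

\paragraph{Monotone learning:}
\citet{pestov} and \citet{bousquet} construct classifiers whose error never increases with the number of i.i.d.\ samples. In our problem a player's own sample is fixed, the added information can be arbitrary, and coalitions are only partially ordered. From Bousquet et al.\ we borrow the idea of holding back a little accuracy through random predictions. Prescribing a predictor's exact score in advance appears in \citet{cover}.

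\section{Motivating example}

Three players $a,b,c$ estimate means in dimension $100$. Each local estimate has variance $1$ in every coordinate, so local learning has error $100$. Players $a$ and $b$ have the same true mean and $c$ is very far away, but none of them knows this. Table~\ref{tab} gives the error of $a$, and by symmetry that of $b$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Coalition of $a$ & Uniform averaging & James--Stein & Harmless method\\ \hline
$\{a\}$ & 100 & 100 & 100\\ \hline
$\{a,c\}$ & $\infty$ & 100 & 100\\ \hline
$\{a,b\}$ & 50 & 51 & 52.0\\ \hline
$\{a,b,c\}$ & $\infty$ & 51.5 & 51.5\\ \hline
\end{tabular}
\caption{Expected error of player $a$, in the limit as the mean of $c$ moves away. The James--Stein column shrinks toward the affine hull of the partners' models with the usual constant. The last column is the method of Corollary~\ref{cor:fine}, rounded to one decimal.}
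\label{tab}
\end{table}

Uniform averaging fails badly once $c$ is present. James--Stein shrinkage is never worse than local learning, but $a$ and $b$ both prefer $\{a,b\}$ to the grand coalition, which is therefore unstable. The harmless method shrinks slightly less in small coalitions and does equally well in the grand coalition. The next sections show that such a calibration exists for all parameter values at once, and for every achievable menu.

\section{Model and assumptions}

\subsection{Model and technical assumptions}

There are $M\ge2$ players. Player $j$ has $n_j$ i.i.d.\ samples from its own distribution, independent of the other players' samples. We assume no relationship between the distributions. A \emph{federation method} specifies, for each coalition $C$ and each $j\in C$, a model for $j$ computed from the data of $C$. We write $\err_j(C)$ for its expected error, with all distributions held fixed.

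\begin{definition}
A method is \emph{monotone} if $\err_j(C')\le\err_j(C)$ whenever $j\in C\subseteq C'$, for all data distributions allowed by the model. It is \emph{harmless} if it is monotone and every player who is alone uses local learning.
\end{definition}

\begin{lemma}\label{lem:core}
Under a monotone method, $\pi_g$ is strictly core stable in every instance. This remains true if each player averages its error over a prior of its own. In an instance where every enlargement of a coalition strictly helps its members, $\pi_g$ is the only core-stable partition.
\end{lemma}
\begin{proof}
No player strictly prefers any coalition to $[M]$, and averaging preserves this. In the strict case, $[M]$ blocks every other partition.
\end{proof}

In \emph{mean estimation}, player $j$ samples from $N(\theta_j,\epsilon_j^2I_D)$, and error is squared Euclidean distance to $\theta_j$. Its local model is the sample mean $\hth_j\sim N(\theta_j,v_jI_D)$, where $v_j=\epsilon_j^2/n_j$. We first assume that player $j$ knows $v_j$, and remove this assumption in Corollary~\ref{cor:reg}.

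In \emph{linear regression}, player $j$ observes inputs $x$ from its own distribution, with labels $x^T\theta_j+N(0,\epsilon_j^2)$. It knows the positive definite matrix $\Sigma_j=\E[xx^T]$, and the error of $\theta$ is $(\theta-\theta_j)^T\Sigma_j(\theta-\theta_j)$. Its local model $\hth_j$ is ordinary least squares. We assume that $n_j>D$, that the design has full rank almost surely, and that the local error is finite.

\paragraph{Gains.}
Fix a player $j$. Let $e_j$ be its local error, which is $Dv_j$ in mean estimation, and let $\gain_j(C)=e_j-\err_j(C)$. For weights $\alpha$ on the other players with $\sum_i\alpha_i=1$, let $b(\alpha)$ be the expected error for $j$ of the average $\sum_i\alpha_i\hth_i$. Since $\hth_j$ is unbiased and independent of this average, the mixture $(1-\lambda)\hth_j+\lambda\sum_i\alpha_i\hth_i$ has error $(1-\lambda)^2e_j+\lambda^2b(\alpha)$. The best $\lambda$ gives the \emph{ideal gain}
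\[
\Gamma(\alpha)=\frac{e_j^2}{e_j+b(\alpha)} .
\]
Every fine-grained weighting either is such a mixture or has weight $1$ on $\hth_j$, in which case it gains nothing. So $\sup_\alpha\Gamma(\alpha)$ is the gain of fine-grained federation with omniscient weights.

\begin{definition}
A \emph{menu} for player $j$ is a list of $K\ge1$ options. Option $a$ consists of a nonempty set of partners $S_a\subseteq[M]\setminus\{j\}$, a nonempty affine subspace $W_a$ of weight vectors on $S_a$ that sum to $1$, and a \emph{share} $s_a\in(0,1]$. The options \emph{available} in $C$ are $A(C)=\{a:S_a\subseteq C\}$. A method \emph{delivers} the menu in $C$ if, for all parameter values,
\[
\gain_j(C)\ge s_a\Gamma(\alpha)\qquad\text{for all }a\in A(C)\text{ and }\alpha\in W_a .
\]
\end{definition}

For example, an option may be one partner's model, the sample-weighted average of a group, or the set of all weightings of a group. Players' rules do not interact, so we construct a method one player at a time.

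\subsection{Normative assumptions}

As in \citet{dk1}, stability is relative to a method that all coalitions use. A group that abandons the method for an estimator suited to the true parameters may do better. Our shares bound how much better, for the alternatives on the menu. Our guarantees concern expected error, so an unlucky sample can still make federation look harmful after the fact. We allow each player its own model, and we make no claims about privacy.

\section{Expected error results}

Suppose that player $j$ receives vectors $y=(y_i)_{i\ne j}$ from the other players. Option $a$ determines an affine subspace $T_a(y)=\{\sum_i\alpha_iy_i:\alpha\in W_a\}$ of $\R^D$. Define the \emph{promise} to $j$ in coalition $C$ by
\[
U_C^y(x)=\max_{a\in A(C)}\frac{s_aD^2}{\dist(x,T_a(y))^2},
\]
with $U_C^y=0$ if no option is available. It depends only on vectors sent by members of $C$, and it increases pointwise with $C$. We say that the menu satisfies the \emph{Hardy condition} if
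\begin{equation}\label{eq:hardy}
\int U_{[M]}^y\,f^2\;\le\;4\int|\nabla f|^2\qquad\text{for all $y$ and all }f\in C_c^\infty(\R^D).
\end{equation}
Under this condition we can make the gain equal to the promise in every coalition. Proofs for this section are in Appendix~\ref{app:error}.

\begin{theorem}\label{thm:exact}
Consider mean estimation with a menu that satisfies the Hardy condition. There is a deterministic method, using only the members' local models, under which a player alone uses $\hth_j$ and
\begin{equation}\label{eq:exact}
\err_j(C)=Dv_j-v_j^2\,\E\big[U_C^y(\hth_j)\big],\qquad y=(\hth_i)_{i\ne j}.
\end{equation}
The identity also holds conditionally on $y$, for any vectors $y$ that are independent of player $j$'s data.
\end{theorem}

The last sentence means that faulty or dishonest participants cannot increase a player's error, as long as they submit their models without seeing its data.

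\begin{corollary}\label{cor:reg}
Suppose that the menu satisfies the Hardy condition and that $\epsilon_j^2$ is unknown.
\begin{enumerate}
\item In mean estimation with $n_j\ge2$, there is a harmless method whose gain is $\frac{\nu}{\nu+2}$ times the gain in \eqref{eq:exact}, where $\nu=D(n_j-1)$.
\item In linear regression, use coordinates in which $\Sigma_j=I$, and let $Q=X_j^TX_j$ for the design matrix $X_j$. For any input distributions, there is a harmless method with
\[
\gain_j(C)=\frac{\nu}{\nu+2}\,\epsilon_j^4\,\E\big[U_C^{Qy}(Q\hth_j)\big],\qquad \nu=n_j-D,\quad Qy=(Q\hth_i)_{i\neq j}.
\]
If the inputs of $j$ are zero-mean Gaussian and $n_j>D+1$, it delivers the menu in every coalition with shares $(1-O(D/n_j))s_a$.
\end{enumerate}
\end{corollary}

\section{Harmless federation: coalition formation}

We can now state the main theorem. Its first condition places no restriction on incentives or on communication. Proofs omitted from this section are in Appendix~\ref{app:coalition}.

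\begin{theorem}\label{thm:main}
In mean estimation, the following are equivalent for any menu.
\begin{enumerate}
\item Some estimator, with access to all players' raw data and noise levels, delivers the menu in the grand coalition.
\item The menu satisfies the Hardy condition.
\item Some deterministic harmless method, in which players exchange only their local models, delivers the menu in every coalition.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1).

Assume (2), and use the method of Theorem~\ref{thm:exact}. It is harmless because $U_C^y$ increases with $C$. For $a\in A(C)$ and $\alpha\in W_a$, the point $\sum_i\alpha_i\hth_i$ lies in $T_a(y)$. Jensen's inequality therefore gives
\[
\gain_j(C)\ge\frac{s_aD^2v_j^2}{\E|\hth_j-\sum_i\alpha_i\hth_i|^2}=s_a\Gamma(\alpha),
\]
which proves (3).

Assume (1). Fix the noise levels, the vectors $y$, and $f\in C_c^\infty$ with $\int f^2=1$. Put $J=4\int|\nabla f|^2$. For $t>0$, let $\theta_i=ty_i$ for $i\ne j$, and let $\theta_j=tx$ with $x$ drawn from the density $f^2$. The other players' data are independent of $\theta_j$ and of player $j$'s data.

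The van Trees inequality \citep{gill} states that the average squared error of any estimator of a parameter in $\R^D$ is at least $D^2$ divided by the sum of the traces of the Fisher information of the data and of the prior. These traces are $D/v_j$ and at most $J/t^2$. Writing $G_t(x)$ for the gain when $\theta_j=tx$, we obtain
\[
\int G_t\,f^2\le Dv_j-\frac{D^2}{D/v_j+J/t^2}\le\frac{v_j^2J}{t^2}.
\]
On the other hand, for every option $a$ and every $\alpha\in W_a$,
\[
G_t(x)\ge\frac{s_aD^2v_j^2}{Dv_j+D\sum_i\alpha_i^2v_i+t^2|x-\sum_i\alpha_iy_i|^2}.
\]
Hence $G_t\ge0$ and $\liminf_{t\to\infty}t^2G_t(x)\ge v_j^2U_{[M]}^y(x)$. Fatou's lemma gives \eqref{eq:hardy}.
\end{proof}

High dimension is essential here. If we fix the other players' parameters, any coalition's output for $j$ is a randomized estimator of $\theta_j$ based on $j$'s data. For $D\le2$ the sample mean is admissible \citep{stein56}, so every harmless method has zero gain. The same observation shows that a newcomer can help under a monotone method only if the smaller coalition's estimator was inadmissible. Some slack in small coalitions, as in Table~\ref{tab}, is thus unavoidable. Theorem~\ref{thm:main} shows that it never requires lowering a share.

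\subsection{Fewer players than dimensions}

The \emph{fine-grained menu} has one option for every nonempty set of partners, allows all weights that sum to $1$, and gives every option the same share $s$.

\begin{corollary}\label{cor:fine}
If $M\ge D$, no estimator delivers the fine-grained menu with a positive share. If $M<D$, the largest share that any estimator delivers is exactly
\[
s=(1-M/D)^2 .
\]
The following harmless method attains it, and makes $\pi_g$ the only core-stable partition in every instance. Let $P$ be the projection onto the affine hull of the other members' models, and let $k$ be the codimension of this hull. Player $j$ uses
\[
\hth_j-\beta v_j\,\frac{\hth_j-P\hth_j}{|\hth_j-P\hth_j|^2},\qquad
\beta=(k-2)-\sqrt{(k-2)^2-(D-M)^2}.
\]
\end{corollary}

In particular, suppose that a group leaves $\pi_g$ and uses fine-grained weights chosen with full knowledge of the parameters. No member can lower its error by more than $2M/D$ times its local error.

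\subsection{Any number of players}

When $M\ge D$, a player cannot compete with all weightings. It can still compete with exponentially many specified ones.

\begin{corollary}\label{cor:points}
Let $D\ge3$, and suppose that each $W_a$ is a single weight vector. If $p_a>0$ and $\sum_ap_a\le1$, a harmless method delivers the shares $s_a=(1-2/D)^2p_a^{2/D}$.

The exponent is optimal. Suppose that the options are the individual partners, with a common share, and that $M-1=\lceil e^{RD}\rceil$ for a fixed $R>0$. As $D\to\infty$, the largest deliverable share tends to $e^{-2R}$, with or without harmlessness.
\end{corollary}

In general the method of Theorem~\ref{thm:exact} solves a partial differential equation. A modest loss in the shares gives an explicit method, which also allows options of any small dimension.

\begin{proposition}\label{prop:explicit}
Let $D\ge3$, let $p_a>0$ with $\sum_ap_a\le1$, and suppose that $\gamma_a=1-2\dim(W_a)/(D-2)$ is positive for every $a$. For the shares
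\[
s_a=(1-2/D)^2\,\gamma_a\,p_a^{4/(D-2)},
\]
the conclusions of Theorem~\ref{thm:exact} and Corollary~\ref{cor:reg} hold for a randomized method whose running time is polynomial in $K$, $M$, $D$ and $n_j$.
\end{proposition}

Finally, we return to the model of \citet{dk1}, in which the pairs $(\theta_i,\epsilon_i^2)$ are i.i.d.\ from a population $\Theta$. Let $\mu_e=\E[\epsilon_i^2]$ and $\sigma^2=\frac1D\operatorname{tr}\operatorname{Cov}(\theta_i)$, both finite. Their optimal fine-grained weights depend on $\sigma^2/\mu_e$.

\begin{corollary}\label{cor:dk}
Consider mean estimation with $D\ge3$ and $2\le n_i\le n_{\max}$ for all $i$. There is a polynomial-time harmless method that knows neither $\Theta$ nor any noise level and has the following property. For every $\Theta$ and every $M$, each player's average gain in $\pi_g$ is at least
\[
1-O\!\left(\frac{\log(D\log n_{\max})}{D}\right)
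\]
times its average gain under optimal fine-grained federation.
\end{corollary}

\section{Beyond mean estimation and linear regression}

Now let player $j$ have an arbitrary distribution over labeled examples $(x,z)$. A model $g$ has error $L(g)=\E[\ell(g(x),z)]$, where $\ell$ takes values in $[0,1]$. We call the loss \emph{finite-dimensional} if the functions $\ell(p,\cdot)$, as $p$ ranges over predictions, span a finite-dimensional space. This holds whenever there are finitely many labels or finitely many predictions. It also holds for squared loss on $[0,1]$.

Player $j$ sets aside some samples for validation and trains a local model $g_0$ on the rest. An option $a\in[K]$ is now a nonempty set of partners $S_a$ together with \emph{any} algorithm that produces a model $g_a$ from the data of $S_a$ and the training data of $j$. For example, $g_a$ could be a neural network trained by federated averaging and then fine-tuned. The statements below hold conditionally on $g_0,\dots,g_K$, and hence also on average. Proofs are in Appendix~\ref{app:general}.

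\begin{theorem}\label{thm:general}
For each finite-dimensional loss there is a constant $\kappa\in(0,1]$ such that the following holds. Let player $j$ set aside $3m+1$ samples, where $m\ge1$, and let $\eta\in(0,1)$. Put
\[
\tau=\sqrt{\frac8m\log\frac{16K^3m}{\eta\kappa}} .
\]
There is a monotone method, using $O(Km)$ evaluations of the loss, such that $\err_j(\{j\})\le L(g_0)+\eta$ and, in every coalition $C$,
\[
\err_j(C)\le\min_{a\in A(C)\cup\{0\}}L(g_a)+\eta+2\tau+\frac2m .
\]
For classification error with $k$ classes, one can take $\kappa=1/k$.
\end{theorem}

Taking $\eta=1/m$ gives excess error $O(\sqrt{\log(Km)/m})$, and Lemma~\ref{lem:core} makes $\pi_g$ strictly core stable. We may even include one option for every set of partners, at a cost of $O(\sqrt{(M+\log m)/m})$.

When $m$ is a constant fraction of $n_j$, the rate is optimal up to the $\log m$ term, even among methods that are not monotone. Indeed, let the options be the $K=2^d$ binary labelings of $d\le n_j$ points. Any method is then an agnostic learner for a class of VC dimension $d$, and has worst-case excess error $\Omega(\sqrt{d/n_j})$ \citep{dl}.

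The parameter $\eta$ can be made polynomially small at the cost of a constant factor in $\tau$, but it cannot be zero. Suppose that there is one input, that $g_0$ predicts $0$, and that a player alone always uses $g_0$. When labels are Bernoulli$(1/4)$, monotonicity forces every coalition to predict $0$ on every sample. The method then cannot benefit from a partner who predicts $1$.

For squared loss, the same principle gives the optimal aggregation rate \citep{tsybakov}, again with an exact formula for the error.

\begin{theorem}\label{thm:square}
Consider squared loss, with labels and the models $g_a$ taking values in $[0,1]$, and allow real-valued predictions. Let $\hat L_a$ be the total loss of $g_a$ on $m$ validation samples, and let $p_0,\dots,p_K$ be positive with sum at most $1$. There is a monotone method with
\[
\err_j(C)=-\frac2m\,\E\log\!\!\sum_{a\in A(C)\cup\{0\}}\!\!p_ae^{-\hat L_a/2}
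\;\le\;\min_{a\in A(C)\cup\{0\}}\Big(L(g_a)+\frac2m\log\frac1{p_a}\Big).
\]
\end{theorem}

\section{Conclusions and future directions}

Once players may personalize, stable federation does not require a prior, a bound on heterogeneity, or a closed-form error. In Gaussian mean estimation, every achievable menu of guarantees is achievable by a method under which no participant ever hurts another. For general bounded losses with finitely many labels, exact monotonicity costs little more than model selection.

Several questions remain. We do not know the exactly optimal shares for unknown noise levels or for regression with a random design. Our regression method needs $\Sigma_j$, and it would be useful to remove this requirement. In dimensions one and two, harmless methods gain nothing, but there may be good methods that are monotone on average over every population $\Theta$. Finally, our results do not address coalitions that must share a single model.

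\appendix

\section{Expected error proofs}\label{app:error}

In the next two lemmas, $T$ is a finite union of affine subspaces of $\R^D$, and $\rho(x)=\dist(x,T)$. The function $\rho^{-2}$ is locally integrable exactly when every subspace has codimension at least $3$. In that case $\R^D\setminus T$ is connected, and $\E[\rho(Z)^{-2}]<\infty$ for every nondegenerate Gaussian vector $Z$.

The first lemma is Stein's identity for vector fields that may be singular on $T$.

\begin{lemma}\label{lem:stein}
Suppose that every subspace in $T$ has codimension at least $3$. Let $h$ be a $C^1$ vector field on $\R^D\setminus T$ such that $|h|\le c/\rho$ and $|\dv h|\le c/\rho^2$ for some constant $c$. Then $\dv h$ is also the distributional divergence of $h$ on $\R^D$, and for $Z\sim N(\mu,V)$ with $V$ positive definite,
\begin{equation}\label{eq:stein}
\E\big[(Z-\mu)^TV^{-1}h(Z)\big]=\E[\dv h(Z)].
\end{equation}
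\end{lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(\R^D)$. Let $\chi_r$ be $0$ where $\rho\le r$, be $1$ where $\rho\ge2r$, and be linear in $\rho$ in between. Integrate by parts against $\varphi\chi_r$. The term containing $\nabla\chi_r$ is at most $2c\int_{\rho\le2r}|\varphi|\rho^{-2}$, which tends to $0$ with $r$. The other terms converge by dominated convergence. This proves the first claim.

Now take $\varphi$ to be the density of $Z$ times a smooth cutoff at radius $R$, and let $R\to\infty$. Since $\E[\rho(Z)^{-2}]<\infty$, dominated convergence gives \eqref{eq:stein}.
\end{proof}

We use the Allegretto--Piepenbrink theorem in the following form \citep{agmon,lsv}. Let $\Omega\subseteq\R^D$ be open and connected, and let $U$ be locally H\"older continuous on $\Omega$. If $\int Uf^2\le4\int|\nabla f|^2$ for all $f\in C_c^\infty(\Omega)$, then $4\Delta w+Uw=0$ has a positive $C^2$ solution on $\Omega$.

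\begin{lemma}\label{lem:field}
Assume the Hardy condition. Fix $y$ and a coalition $C$ with $A(C)\neq\emptyset$, and let $T=\bigcup_{a\in A(C)}T_a(y)$. Then every subspace in $T$ has codimension at least $3$, and there is a $C^1$ vector field $h$ on $\R^D\setminus T$ with
\begin{equation}\label{eq:riccati}
2\dv h+|h|^2=-U_C^y,\qquad |h|\le c_D/\rho,
\end{equation}
where $c_D$ depends only on $D$.
\end{lemma}
\begin{proof}
Write $U=U_C^y$. Since $U\le U_{[M]}^y$, it satisfies the inequality in \eqref{eq:hardy}. In particular it is locally integrable, which gives the claim about codimension. On $\Omega=\R^D\setminus T$, the function $U$ is locally Lipschitz. So there is a positive $w$ with $4\Delta w+Uw=0$ on $\Omega$. For $h=2\nabla w/w$, direct differentiation gives $2\dv h+|h|^2=4\Delta w/w=-U$.

On the ball of radius $\rho(x)/2$ around a point $x\in\Omega$, we have $0\le U\le4D^2/\rho(x)^2$. After rescaling this ball to unit size, $w$ solves an equation whose potential is bounded in terms of $D$ alone. Harnack's inequality bounds $w$ on the concentric ball of half the radius by a constant times $w(x)$. The interior gradient estimate for Poisson's equation then bounds $|\nabla w(x)|$ by a constant times $w(x)/\rho(x)$ in the original scale \citep[Theorems 8.20 and 3.9]{gt}.
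\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If no option is available, set $h=0$. Otherwise, let $h=h_C^y$ be the field of Lemma~\ref{lem:field}, chosen as a function of the vectors sent by members of $C$.\footnote{The choice can be made measurably. The pairs $(y,h)$ with $h\in L^2_{\mathrm{loc}}$ that satisfy \eqref{eq:riccati}, with the equation read in distributions on $\R^D$, form a Borel set with nonempty sections. The Jankov--von Neumann theorem gives a universally measurable selection. The second paragraph of the proof of Lemma~\ref{lem:stein} uses only these properties of $h$.}
Player $j$ uses $\hth_j+v_jh(\hth_j)$. By \eqref{eq:riccati}, $|\dv h|$ is at most a constant times $\rho^{-2}$, so Lemma~\ref{lem:stein} applies. Conditionally on $y$,
\[
\E|\hth_j+v_jh(\hth_j)-\theta_j|^2
=Dv_j+v_j^2\,\E\big[2\dv h(\hth_j)+|h(\hth_j)|^2\big]
=Dv_j-v_j^2\,\E\big[U_C^y(\hth_j)\big].\qedhere
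\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
In both settings, the residual sum of squares is distributed as $\epsilon_j^2\chi^2_\nu$ and is independent of $\hth_j$ and of the design. Following \citet{js}, let $\hat\epsilon^2$ be this sum divided by $\nu+2$. Then
\[
\epsilon_j^2\,\E[\hat\epsilon^2]=\E[\hat\epsilon^4]=\frac{\nu}{\nu+2}\,\epsilon_j^4 .
\]
For part 1, replace $v_j$ by $\hat\epsilon^2/n_j$ in the estimator. The field $h$ does not depend on $v_j$. The cross term and the squared term in the last proof are therefore both multiplied by $\nu/(\nu+2)$.

For part 2, condition on $Q$ and $y$, and let $h=h_C^{Qy}$. Player $j$ uses $\hth_j+\hat\epsilon^2h(Z)$, where $Z=Q\hth_j\sim N(Q\theta_j,\epsilon_j^2Q)$. Since $\hth_j-\theta_j=Q^{-1}(Z-Q\theta_j)$, Lemma~\ref{lem:stein} gives $\E[(\hth_j-\theta_j)^Th(Z)]=\epsilon_j^2\,\E[\dv h(Z)]$. The gain is thus
\[
-\frac{\nu}{\nu+2}\,\epsilon_j^4\,\E\big[2\dv h(Z)+|h(Z)|^2\big]=\frac{\nu}{\nu+2}\,\epsilon_j^4\,\E\big[U_C^{Qy}(Z)\big].
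\]
This increases with $C$, so the method is harmless.

For Gaussian inputs, write $n=n_j$. The matrix $Q$ is Wishart, so $\E Q=nI$, $\E[Q^2]=n(n+D+1)I$, and $e_j=\epsilon_j^2D/(n-D-1)$. Hence
\[
\E\Big|Q\Big(\hth_j-\sum_i\alpha_i\hth_i\Big)\Big|^2=\epsilon_j^2nD+n(n+D+1)\,b(\alpha)\le n(n+D+1)\big(e_j+b(\alpha)\big).
\]
By Jensen's inequality, for $a\in A(C)$ and $\alpha\in W_a$,
\[
\gain_j(C)\ge\frac{n-D}{n-D+2}\cdot\frac{(n-D-1)^2}{n(n+D+1)}\cdot s_a\Gamma(\alpha).\qedhere
\]
\end{proof}

\section{Supporting proofs for coalition formation}\label{app:coalition}

We use the classical Hardy inequality. If $T$ is an affine subspace of codimension $k\ge3$, then
\[
(k-2)^2\int\frac{f^2}{\dist(\cdot,T)^2}\le4\int|\nabla f|^2\qquad\text{for all } f\in H^1(\R^D),
\]
and the constant $(k-2)^2$ cannot be increased, even for $f\in C_c^\infty$.

\begin{proof}[Proof of Corollary~\ref{cor:fine}]
For this menu, $U_C^y=sD^2/\dist(\cdot,T)^2$, where $T$ is the affine hull of the other members' vectors. In the grand coalition its codimension is at least $\max(D-M+2,0)$, with equality for $y$ in general position. If $M\ge D$, then $U_{[M]}^y$ is not locally integrable for such $y$, and the Hardy condition fails. If $M<D$, the Hardy condition holds exactly when $sD^2\le(D-M)^2$. Theorem~\ref{thm:main} now gives the optimal share.

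For the explicit method, let $r=|x-Px|$ and $h(x)=-\beta(x-Px)/r^2$. Then
\[
2\dv h+|h|^2=\frac{\beta^2-2\beta(k-2)}{r^2}=-\frac{(D-M)^2}{r^2},
\]
so the proof of Theorem~\ref{thm:exact} applies to this field. The local models are almost surely in general position. A newcomer therefore strictly enlarges the hull, and almost surely strictly increases $U_C^y(\hth_j)$. Lemma~\ref{lem:core} gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
Write $U=U_{[M]}^y$, and let $\omega$ be the volume of the unit ball. The set $\{U>t\}$ is a union of balls whose total volume is at most
\[
\omega\sum_a\Big(\frac{s_aD^2}{t}\Big)^{D/2}\le\omega\Big(\frac{(D-2)^2}{t}\Big)^{D/2}.
\]
So the symmetric decreasing rearrangement $U^*$ is at most $(D-2)^2/|x|^2$. Let $f^*$ be the rearrangement of $|f|$. The Hardy--Littlewood inequality, Hardy's inequality and the P\'olya--Szeg\H{o} inequality \citep{ll} give, in turn,
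\[
\int Uf^2\le\int U^*(f^*)^2\le4\int|\nabla f^*|^2\le4\int|\nabla f|^2 .
\]
Theorem~\ref{thm:main} proves the first claim. With $p_a=1/(M-1)$, it also gives a share tending to $e^{-2R}$ in the second.

Conversely, suppose that the common share $s$ can be delivered, so that \eqref{eq:hardy} holds. By truncation and Fatou's lemma, it also holds when $f^2$ is the density of $Z\sim N(0,I_D)$. For this $f$ we have $4\int|\nabla f|^2=D$. Hence $sD^2\,\E[1/\min_i|Z-y_i|^2]\le D$, and Jensen's inequality gives $s\le\E[\min_i|Z-y_i|^2]/D$ for every $y$. By Shannon's rate-distortion theorem for the Gaussian source \citep{ct}, there are sets of $\lceil e^{RD}\rceil$ points for which the right-hand side is at most $e^{-2R}+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
If no option is available, use $\hth_j$. Otherwise we start from a multiple shrinkage estimator in the style of \citet{george}. Put $q=(D-2)/4$, and let
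\[
r_a=\dist(x,T_a(y)),\qquad u_a=\gamma_a/r_a^2,\qquad w=\sum_{a\in A(C)}p_au_a^q .
\]
Let $h=2\nabla w/w$ and $G=-4\Delta w/w=-(2\dv h+|h|^2)$.

Since $\gamma_a>0$, the codimension $k_a$ of $T_a(y)$ is at least $3$. We have $\Delta r_a^{-2q}=2q(2q+2-k_a)r_a^{-2q-2}$ and $\dim T_a(y)\le\dim W_a$. Therefore
\[
\frac{-4\Delta u_a^q}{u_a^q}=\frac{(D-2)\big(D-2-2\dim T_a(y)\big)}{r_a^2}\ge(D-2)^2u_a .
\]
By H\"older's inequality and $\sum_ap_a\le1$,
\[
G\ge(D-2)^2\,\frac{\sum_ap_au_a^{q+1}}{\sum_ap_au_a^q}\ge(D-2)^2\Big(\sum_ap_au_a^q\Big)^{1/q}\ge(D-2)^2\max_ap_a^{1/q}u_a=U_C^y ,
\]
where $a$ ranges over $A(C)$. Also $|h|\le(D-2)/\rho$ and $G\le(D-2)^2/\rho^2$, so Lemma~\ref{lem:stein} applies.

The field $h$ gains more than was promised, and we give up the surplus. In the estimators of Appendix~\ref{app:error}, replace $h$ by
\[
h+\sqrt{(G-U_C^y)/D}\;\zeta,
\]
where $\zeta\sim N(0,I_D)$ is independent of everything else. This leaves the expected cross term unchanged and adds $G-U_C^y$ to the expected squared term. All the error formulas follow as before. The quantities $h$, $G$ and $U_C^y$ are explicit in the projections onto the subspaces $T_a(y)$, which gives the running time.
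\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dk}]
Let $V_i=\sigma^2+\mu_e/n_i$. For weights $\alpha$ on the other players,
\[
\E_\Theta[e_j+b(\alpha)]=D\Big(V_j+\sum_i\alpha_i^2V_i\Big).
\]
So the best fixed mixture of $\hth_j$ and $\sum_i\alpha_i\hth_i$ has average gain
\[
\bar\Gamma(\alpha)=\frac{D(\mu_e/n_j)^2}{V_j+\sum_i\alpha_i^2V_i}.
\]
Optimal fine-grained federation maximizes this, by taking $\alpha^*_i\propto1/V_i\propto n_i/(1+tn_i)$ with $t=\sigma^2/\mu_e$. The Cauchy--Schwarz inequality gives $\E_\Theta[\Gamma(\alpha)]\ge\bar\Gamma(\alpha)$ for every $\alpha$.

The function $\phi(t)=\log\frac{1+tn_{\max}}{1+t}$ increases from $0$ to $\log n_{\max}$. For each integer $0\le k<D\log n_{\max}$, define $t_k$ by $\phi(t_k)=k/D$. Include an option with all other players as partners and weights $\alpha^{(k)}_i\propto n_i/(1+t_kn_i)$. There are $K=\lceil D\log n_{\max}\rceil$ such options. Give each of them $p_a=1/(2K)$, which leaves total weight $1/2$ for any further options that smaller coalitions may want.

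Choose $k$ with $0\le\phi(t)-\phi(t_k)\le1/D$. The ratio $(1+tn)/(1+t_kn)$ is nondecreasing in $n$, and grows by a factor of at most $e^{1/D}$ between $n=1$ and $n=n_{\max}$. So $\alpha_i^{(k)}\propto c_i/V_i$ for some $c_i\in[1,e^{1/D}]$, and
\[
\sum_i\big(\alpha_i^{(k)}\big)^2V_i=\frac{\sum_ic_i^2/V_i}{(\sum_ic_i/V_i)^2}\le\frac{e^{1/D}}{\sum_i1/V_i}=e^{1/D}\sum_i(\alpha_i^*)^2V_i .
\]
By Proposition~\ref{prop:explicit} with unknown noise, the average gain in $\pi_g$ is at least
\[
\frac{\nu}{\nu+2}\,(1-2/D)^2\,(2K)^{-4/(D-2)}\,e^{-1/D}\;\bar\Gamma(\alpha^*).
\]
Since $\nu\ge D$, this is the stated bound.
\end{proof}

\section{Supporting proofs for general learning problems}\label{app:general}

The first lemma lets us place a small weight of either sign on a model.

\begin{lemma}\label{lem:center}
For a finite-dimensional loss, there are a randomized prediction $u$ and a constant $\kappa\in(0,1]$ with the following property. For any models $g,g_0$ and any $|t|\le\kappa$, there is a randomized model $g^{(t)}$ such that, under every distribution,
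\[
L(g^{(t)})=L(u)-t\big(L(g_0)-L(g)\big).
\]
\end{lemma}
\begin{proof}
Choose predictions $o_1,\dots,o_r$ whose loss functions form an affine basis for the set of all loss functions. Write $\ell(p,\cdot)=\sum_i\lambda_i(p)\,\ell(o_i,\cdot)$ with $\sum_i\lambda_i(p)=1$. The loss functions form a bounded subset of a finite-dimensional space, so $|\lambda_i(p)|\le B$ for some $B\ge1$. Let $u$ be uniform on $o_1,\dots,o_r$, and let $\kappa=1/(2rB)$. At input $x$, the model $g^{(t)}$ predicts $o_i$ with probability $1/r+t\big(\lambda_i(g(x))-\lambda_i(g_0(x))\big)$. These numbers are nonnegative and sum to $1$, and the formula follows by linearity. For classification with $k$ classes, the $\lambda_i$ are indicators, so $\kappa=1/k$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Condition on the models. Put
\[
c_a=L(g_0)-L(g_a),\qquad \delta=\frac{\eta\kappa}{16K^3m}=e^{-m\tau^2/8}.
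\]
Note that $\delta\le1/16$ and $\tau^2\ge4/m$. On a validation sample, the loss of $g_0$ minus the loss of $g_a$ lies in $[-1,1]$ and has mean $c_a$. A \emph{step} for $a$ is an unbiased random rounding of this difference to $\pm1$. Split the validation samples into three blocks of size $m$ and one final sample.

\medskip\noindent\textbf{The method.}
Let $A=A(C)$. If $A$ is empty, use $g_0$ with probability $1-\eta$ and $u$ otherwise, and set $\Psi_A=F_A=0$ below. If not, compute three quantities.
\begin{enumerate}
\item \emph{Promise.} Let $\hat c_a$ be the average loss difference on the first block, and let $\hat a$ maximize it over $A$. Set $\Psi_A=\max\{0,\lfloor m(\hat c_{\hat a}-2\tau)\rfloor\}/m$.
\item \emph{Calibration.} Run a random walk from $0$, using the steps for $\hat a$ on the second block. Let $N$ be the first time that it equals $m\Psi_A$, or $m$ if it never does. Set $p=N/m$. In particular, $p=0$ when $\Psi_A=0$.
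\item \emph{Test.} Let $\varphi=1$ if the steps for $\hat a$ on the third block sum to at least $m\tau/2$, and $\varphi=0$ otherwise. Let $q_0$ be the probability that $m$ fair steps pass this test, and set $\xi=(\varphi-q_0)/(1-q_0)$.
\end{enumerate}
Hoeffding's inequality gives $q_0\le\delta$. So $\xi=1$ when $\varphi=1$, and $-2\delta\le\xi\le0$ when $\varphi=0$. The output is drawn from one of three branches.
\begin{itemize}
\item With probability $1-\eta$: use $g_{\hat a}$ with probability $p\varphi$, and $g_0$ otherwise.
\item With probability $\eta/2$: use $g_{\hat a}^{(t)}$ with $t=\frac{2(1-\eta)}{\eta}\,p\,\xi\,(1-\varphi)$. Here $|t|\le4\delta/\eta\le\kappa$.
\item With probability $\eta/2$: draw $a$ uniformly from $[K]$. If $a\notin A$, use $u$. If $a\in A$, use $g_a^{(t)}$, where $t$ is $\kappa|A|/K$ times the step for $a$ on the final sample.
\end{itemize}
Since $\varphi+\xi(1-\varphi)=\xi$, Lemma~\ref{lem:center} gives
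\begin{equation}\label{eq:general}
\err_j(C)=(1-\eta)L(g_0)+\eta L(u)-(1-\eta)F_A-\frac{\eta\kappa}{2K^2}\,|A|\sum_{a\in A}c_a^2,
\qquad F_A=\E[c_{\hat a}\,p\,\xi].
\end{equation}
Given the first block, $p$ and $\xi$ are independent. Let $\mathcal E$ be the event that $|\hat c_a-c_a|\le\tau$ for all $a\in[K]$. By Hoeffding's inequality, $\Pr(\mathcal E^c)\le2K\delta$.

\medskip\noindent\textbf{The gain nearly equals the promise.}
We claim that for every $A$,
\begin{equation}\label{eq:promise}
|F_A-\E\Psi_A|\le8K\delta .
\end{equation}
Condition on a first block in $\mathcal E$, and write $c=c_{\hat a}$ and $\Psi=\Psi_A$. If $\Psi=0$, then $c\,p\,\xi=\Psi$. Otherwise $c\ge\Psi+\tau$. The walk can miss the integer level $m\Psi$ only if it ends below that level, which has probability at most $\delta$. By Wald's identity, $c\,\E N$ is the expected position of the walk at time $N$. That position differs from $m\Psi$ by at most $2m$, so $|c\,\E p-\Psi|\le2\delta$.

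Since $c\ge\tau$, we also have $\Pr(\varphi=0)\le\delta$, and hence $1-2\delta\le\E\xi\le1$. Thus $|\E[c\,p\,\xi]-\Psi|\le4\delta$ on $\mathcal E$. Outside $\mathcal E$ this difference is at most $2$. The total is at most $4\delta+4K\delta$, which proves \eqref{eq:promise}.

\medskip\noindent\textbf{Monotonicity.}
Coalitions with the same available options have the same error. So let $A\subsetneq A'$, and put $\bar c=\max_{a\in A'}|c_a|$. We claim that
\begin{equation}\label{eq:almost}
F_{A'}\ge F_A-4Km\delta\,\bar c^{\,2}.
\end{equation}

First suppose that $\bar c\ge\tau$. Since $\Psi_{A'}\ge\Psi_A$ on every sample, \eqref{eq:promise} gives $F_{A'}\ge F_A-16K\delta$. This implies \eqref{eq:almost}, because $\bar c^{\,2}\ge4/m$.

Now suppose that $\bar c<\tau$. On $\mathcal E$ both promises are zero, so $p=0$. For any first block, a step for $\hat a$ can be coupled with a fair step so that they differ with probability $|c_{\hat a}|/2$. Conditionally on that block, $|\Pr(\varphi=1)-q_0|\le m\bar c/2$, and so $|\E\xi|\le m\bar c$. Therefore $|F_A|$ and $|F_{A'}|$ are both at most $\Pr(\mathcal E^c)\,m\bar c^{\,2}\le2Km\delta\,\bar c^{\,2}$. This again gives \eqref{eq:almost}.

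Passing from $A$ to $A'$ increases $|A|\sum_{a\in A}c_a^2$ by at least $\bar c^{\,2}$. Since $4Km\delta=\eta\kappa/(4K^2)$, equations \eqref{eq:general} and \eqref{eq:almost} show that the error falls by at least $\eta\kappa\,\bar c^{\,2}/(4K^2)\ge0$. So the method is monotone.

\medskip\noindent\textbf{Accuracy.}
When $A$ is empty, \eqref{eq:general} is at most $L(g_0)+\eta$. In general, let $c^*=\max(\{0\}\cup\{c_a:a\in A\})$. The definition of the promise gives $\E\Psi_A\ge c^*-2\tau-1/m$. Also $8K\delta\le1/m$, so $F_A\ge c^*-2\tau-2/m$ by \eqref{eq:promise}. Substituting in \eqref{eq:general},
\[
\err_j(C)\le(1-\eta)\big(L(g_0)-c^*\big)+\eta+2\tau+2/m .
\]
Since $L(g_0)-c^*=\min_{a\in A\cup\{0\}}L(g_a)\ge0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
We modify the progressive mixture rule \citep{catoni}. Let $\hat L_{a,t}$ be the loss of $g_a$ on the first $t$ validation samples, and let
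\[
\Phi_t=\sum_{a\in A(C)\cup\{0\}}p_ae^{-\hat L_{a,t}/2}.
\]
Let $f_t$ be the average of these models with weights $p_ae^{-\hat L_{a,t-1}/2}/\Phi_{t-1}$, and let $\ell_t$ be its loss on sample $t$. For $z\in[0,1]$, the map $p\mapsto e^{-(p-z)^2/2}$ is concave on $[0,1]$. Hence $\ell_t\le-2\log(\Phi_t/\Phi_{t-1})$. Summing over $t$ and using $\Phi_0\le1$, we find that
\[
B=\frac1m\Big(-2\log\Phi_m-\sum_{t=1}^m\ell_t\Big)\ge0 .
\]
Player $j$ uses $f_t$ for a uniformly random $t\in[m]$, and adds $\pm\sqrt B$ to its predictions with an independent fair sign. Since $f_t$ is independent of sample $t$, the expected error is
\[
\frac1m\sum_{t=1}^m\E[\ell_t]+\E B=-\frac2m\,\E\log\Phi_m .
\]
The sum $\Phi_m$ increases with $C$, so the method is monotone. Keeping only the term of option $a$ in $\Phi_m$ gives the upper bound.
\end{proof}

\end{document}
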